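\documentclass[aps,prb,twocolumn,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Full-counting statistics of charge and spin transport through an interacting quantum dot: A Green's function expansion that converges at all times and temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the full-counting statistics (FCS) of charge and spin for an interacting quantum dot that is connected to its leads at $t=0$. Without interaction, the generating function (GF) is a known determinant of nonequilibrium Green's functions. We prove that the expansion of the logarithm of the GF around this determinant converges for $|U|<U_0$, where $U$ is the interaction strength and $U_0$ is independent of the counting time and of the temperatures of the leads, zero temperature included. The logarithm of the GF is shown to equal $tF+O(\ln t)$, where $F$ is the Levitov-Lesovik expression plus a convergent series of stationary diagrams. The zeros of the GF, which lie on the negative real axis for free electrons, stay within an angle $O(\sqrt{|U|})$ of that axis at all times in any fixed annulus. Neither the logarithm nor the square root can be improved in general. The results are extended to the spin-transfer torque of a magnetic tunnel junction and to two-time measurements on a junction connected in the remote past. They imply a large-deviation law and a central limit theorem with error $O(t^{-1/2})$. The convergence proof uses only the operator norm of the Green's function and no decay in time.
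\end{abstract}

\maketitle

\section{Introduction}

The charge that passes through a mesoscopic conductor in a given time is a random variable, and its distribution is the subject of full-counting statistics (FCS).\cite{LL,LLL,RMP} For free electrons the generating function (GF) at long times is given by the Levitov-Lesovik formula. Tang and Wang\cite{TW} obtained the GF of transferred charge, spin and spin-transfer torque at any time after a dot is connected to its leads, as a determinant built from nonequilibrium Green's functions (NEGF). Their formula is restricted to noninteracting electrons, and they proposed a perturbative treatment of the interaction as a problem for future work.

The interaction changes the statistics qualitatively. For free electrons the zeros of the GF in the variable $z=e^{i\lambda}$, with $\lambda$ the counting field, lie on the negative real axis,\cite{AI} and there are related constraints for several terminals.\cite{three} Interactions can move the zeros off the axis,\cite{Kambly} and a violation of the resulting sign rule for factorial cumulants has recently been observed.\cite{exp}

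The FCS of interacting systems has been calculated with master equations,\cite{BN} at low orders in the interaction,\cite{GK} and for special integrable models.\cite{integrable} In the transient regime there are approximate NEGF treatments\cite{Souto} and numerically exact results at finite times.\cite{Ridley} Less has been proved. At a fixed time the series in the interaction strength $U$ converges, but the elementary bound on its terms grows like $(Ut)^k/k!$.\cite{Bertrand} For weakly interacting samples, the existence of the steady state and its correlation functions,\cite{CMP} the Green-Kubo formula,\cite{JOP} and a quantum central limit theorem\cite{JPP} have been established. The long-time GF has been controlled for small systems that are weakly coupled to reservoirs at positive temperature.\cite{deRoeck} To our knowledge there is no corresponding result for the GF of an interacting dot at finite tunnel coupling and arbitrary temperature.

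There are two obstacles. The proofs in Refs.~\onlinecite{CMP,JOP,JPP} rely on the decay of commutators, and the commutator structure is lost when a counting field makes the two branches of the Keldysh contour different. The usual alternative, a fermionic tree expansion,\cite{tree} requires a propagator that is absolutely integrable in time. At zero temperature the propagator decays only as $1/\tau$.

In this paper we remove both obstacles. We prove that the series in $U$ for the logarithm of the GF has a nonzero radius of convergence that is uniform in time and temperature. We then obtain the long-time limit with an optimal error bound. The main tool is a bound on Gaussian fermionic averages in which the operator norm of the propagator replaces its integral. Its proof is an induction on zero-free polynomials in the spirit of the Asano-Ruelle contraction.\cite{Asano} Such contractions have recently been applied to fermions in equilibrium with interactions of a special form,\cite{Rayudu} and to Gutzwiller-projected states.\cite{Petrica} Here the weights are complex and the two-body interaction is arbitrary but weak.

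The rest of the paper proceeds as follows. Section II defines the statistical quantities. Section III introduces the model and derives the two main results, Eqs.~(\ref{R1}) and (\ref{R2}). They are extended to the magnetic tunnel junction in Sec.~IV and to the measurement regime in Sec.~V. Section VI treats cumulants, large deviations and zeros, and Sec.~VII concludes. Two estimates are proved in the appendices.

\section{Statistics}

We label the reservoirs by a channel index $\alpha$ that takes finitely many values. A channel is a lead, or one spin species of a lead. Let $\Delta n_\alpha$ be the number of electrons that leave channel $\alpha$ between measurements at times $0$ and $t$. The GF is
\begin{equation}
Z(\lambda,t)=\sum_{\Delta n}P(\Delta n,t)\,e^{i\sum_\alpha\lambda_\alpha\Delta n_\alpha},
\end{equation}
and the cumulants are the derivatives of the cumulant generating function (CGF) $\ln Z$ with respect to $i\lambda$ at $\lambda=0$.

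We need complex counting fields, since imaginary $\lambda$ describes rare fluctuations. For $0<\eta\le\pi$ and $Y\ge0$, let $D(\eta,Y)$ be the convex set on which, for all $\alpha$ and $\beta$,
\begin{equation}\label{domain}
\begin{gathered}
|{\rm Re}\,\lambda_\alpha|\le\pi-\eta,\qquad
|{\rm Re}(\lambda_\alpha-\lambda_\beta)|\le\pi-\eta,\\
|{\rm Im}\,\lambda_\alpha|\le Y .
\end{gathered}
\end{equation}
For a single counting field these sets exhaust the plane of $z=e^{i\lambda}$ cut along the negative real axis. Logarithms are always continued from $\lambda=0$, $U=0$. We write $|\lambda|=\max_\alpha|\lambda_\alpha|$ and set $\hbar=1$.

\section{Model and Generating Function}

\subsection*{a. Two-time measurement with interaction}

The Hamiltonian is $H=H_S+\sum_\alpha H_\alpha+H_T$, with
\begin{align}
H_S&=\sum_{m,n=1}^N h_{mn}d_m^\dag d_n+UV,\notag\\
H_\alpha&=\sum_k\epsilon_{k\alpha}c_{k\alpha}^\dag c_{k\alpha},\\
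H_T&=\sum_{k\alpha n}\left(t_{k\alpha n}c_{k\alpha}^\dag d_n+t^*_{k\alpha n}d_n^\dag c_{k\alpha}\right).\notag
\end{align}
The dot has $N$ spin orbitals, and the Hermitian matrix $h$ may contain Zeeman and spin-orbit terms. The interaction is any Hermitian operator
\begin{equation}
V=\sum v_{mn}d_m^\dag d_n+\sum v_{mnpq}d_m^\dag d_n^\dag d_qd_p ,
\end{equation}
normalized so that the absolute values of all its coefficients sum to at most one. The Anderson model has $V=n_\uparrow n_\downarrow$.

The initial state $\rho$ is a product of number-conserving Gaussian states. The dot has an arbitrary occupation matrix $0\le n_S\le1$. Channel $\alpha$ has a Fermi function $f_\alpha$ with any chemical potential and any temperature $T_\alpha\ge0$; the case $f_\alpha=1$ is also allowed.

The leads are taken in the continuum limit. They are described by integrable linewidth matrices $\Gamma_{\alpha,mn}(\omega)=2\pi\sum_kt^*_{k\alpha m}t_{k\alpha n}\delta(\omega-\epsilon_{k\alpha})$. At complex energy $E$ the retarded functions of the noninteracting problem are
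\begin{equation}
\begin{gathered}
\Sigma^r_\alpha(E)=\int\frac{d\omega}{2\pi}\frac{\Gamma_\alpha(\omega)}{E-\omega},\\
G^r(E)=\Big[E-h-\sum_\alpha\Sigma_\alpha^r(E)\Big]^{-1}.
\end{gathered}
\end{equation}
We make two assumptions.

(A1) The level broadening and the dwell time are bounded:
\begin{equation}
\begin{gathered}
\Omega\equiv\sum_\alpha\sup_{{\rm Im}E>0}\|\Sigma^r_\alpha(E)\|<\infty,\\
\tau_d\equiv\sup_{{\rm Im}E>0}\|G^r(E)\|<\infty .
\end{gathered}
\end{equation}
This excludes bound states. Letting $E$ approach an eigenvalue of $h$ shows that $\Omega\tau_d\ge1$.

(A2) Each matrix element of $\Gamma_\alpha$ has bounded variation, vanishes at infinity, and satisfies $\int\ln(2+|\omega|/\Omega)\,|d\Gamma_{\alpha,mn}(\omega)|<\infty$. This is needed only for the long-time limit.

Both assumptions hold for the Lorentzian leads of Ref.~\onlinecite{TW} whenever the total linewidth matrix is positive definite. In that case $G^r$ is rational, has no pole with ${\rm Im}E\ge0$, and vanishes at infinity.

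The two-time measurement scheme gives\cite{RMP,TW}
\begin{equation}\label{Zdef}
Z(\lambda,t)={\rm Tr}\left[\rho\,\mathcal U_{\gamma_-}(0,t)\,\mathcal U_{\gamma_+}(t,0)\right],\quad\gamma_\pm=\mp\frac\lambda2 .
\end{equation}
Here $\mathcal U_\gamma$ is the evolution operator after the replacements $t_{k\alpha n}\to e^{i\gamma_\alpha}t_{k\alpha n}$ and $t^*_{k\alpha n}\to e^{-i\gamma_\alpha}t^*_{k\alpha n}$. This step is unaffected by $V$, which commutes with the particle numbers of the leads. Since $H_T$ and $V$ are bounded, the Dyson series shows that $Z$ is an entire function of $\lambda$ and $U$.

We treat two-time functions as integral operators on square-integrable functions $u=(u_+,u_-)$ on $[0,t]$, where $\pm$ labels the branch of the Keldysh contour $\mathcal C$. The operator norm is $\|\cdot\|$ and the trace norm is $\|\cdot\|_1$. Including the signs of the backward branch, the self-energy with counting field is
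\begin{equation}\label{Sigma}
\widetilde\Sigma=\sum_\alpha
\begin{pmatrix}\Sigma^t_\alpha&-ie^{i\lambda_\alpha}A^<_\alpha\\
ie^{-i\lambda_\alpha}A^>_\alpha&\Sigma^{\bar t}_\alpha\end{pmatrix}.
\end{equation}
The operators $A^<_\alpha=-i\Sigma^<_\alpha$ and $A^>_\alpha=i\Sigma_\alpha^>$ are positive, with Fourier transforms $\Gamma_\alpha f_\alpha$ and $\Gamma_\alpha(1-f_\alpha)$, and $\Sigma_\alpha^{\bar t}=-(\Sigma_\alpha^t)^\dag$.

Let $\Sigma$ and $G$ be the self-energy and the dot Green's function at $\lambda=U=0$, and let $\Delta\Sigma=\widetilde\Sigma-\Sigma$. The result of Ref.~\onlinecite{TW} is that the GF at $U=0$ equals
\begin{equation}\label{Z0}
Z_0(\lambda,t)=\det(1-G\Delta\Sigma).
\end{equation}
Where $Z_0\neq0$ we define $\widetilde G=(1-G\Delta\Sigma)^{-1}G$. Expanding Eq.~(\ref{Zdef}) in $U$ and applying Wick's theorem to each term gives
\begin{equation}\label{Wick}
Z=Z_0\left\langle\exp\Big[-iU\int_{\mathcal C}d\tau\,V(\bar\psi,\psi)\Big]\right\rangle .
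\end{equation}
The average over the Grassmann fields is defined by
\begin{equation}\label{average}
\Big\langle\prod_{i=1}^k\psi(x_i)\bar\psi(y_i)\Big\rangle=\det\big[i\widetilde G(x_i,y_j)\big]_{i,j=1}^k ,
\end{equation}
where $x$ stands for time, branch and orbital. Within a vertex, $\bar\psi$ is later on the contour than $\psi$. Equation (\ref{Wick}) is standard. Our task is to control its logarithm uniformly in $t$.

\subsection*{b. Green's function with counting field}

We first bound $\|\widetilde G\|$. On $[0,t]$, $G^r$ is the restriction of a convolution whose Fourier transform is bounded by $\tau_d$, so $\|G^r\|\le\tau_d$. The operators $-iG^<$ and $iG^>$ are positive and add up to $i(G^r-G^a)$. Hence $G^k=G^<+G^>$ has norm at most $2\tau_d$. The Keldysh rotation preserves the norm and brings $G$ to triangular form with entries $G^r$, $G^k$, $G^a$. The same reasoning applies to each $\Sigma_\alpha$, and therefore
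\begin{equation}\label{norm0}
\|G\|\le3\tau_d,\quad\|\Sigma\|\le3\Omega,\quad\Big\|\sum_\alpha A_\alpha^{\lessgtr}\Big\|\le2\Omega .
\end{equation}

Let $\lambda\in D(\eta,Y)$, so that $|e^{\pm i\lambda_\alpha}-1|\le2e^Y$. Define
\begin{equation}
\mathcal E(u)=\sum_\alpha\left[\langle u_-,A^<_\alpha u_-\rangle+\langle u_+,A^>_\alpha u_+\rangle\right].
\end{equation}
The Cauchy-Schwarz inequality for the positive forms $A_\alpha^\lessgtr$ gives
\begin{equation}\label{CS}
\|\Delta\Sigma\,u\|^2\le8e^{2Y}\Omega\,\mathcal E(u).
\end{equation}
In particular $\|\Delta\Sigma\|\le4e^Y\Omega$.

Now suppose that $u=G(\phi+\Delta\Sigma\,u)$ for some source $\phi$. With $X=i\partial_\tau-h$, the Dyson equation gives
\begin{equation}\label{EOM}
(\sigma_zX-\widetilde\Sigma)u=\phi .
\end{equation}
It also shows that $u$ lies in the range of the Green's function $g$ of the isolated dot. Thus $u$ obeys the boundary conditions
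\begin{equation}\label{bc}
\begin{gathered}
u_+(t)=u_-(t),\\
u_+(0)=n_Sc,\qquad u_-(0)=-(1-n_S)c
\end{gathered}
\end{equation}
for some vector $c$.

Let $\vartheta$ be the midpoint of the smallest interval that contains $0$ and all ${\rm Re}\,\lambda_\alpha$. Then $|\vartheta|$ and $|{\rm Re}\,\lambda_\alpha-\vartheta|$ are at most $(\pi-\eta)/2$. We insert Eq.~(\ref{EOM}) into $e^{-i\vartheta}\langle u_-,\phi_+\rangle-e^{i\vartheta}\langle u_+,\phi_-\rangle$ and take the imaginary part. The terms with $h$, $\Sigma^t$ and $\Sigma^{\bar t}$ form complex conjugate pairs and drop out. The time derivatives give ${\rm Re}\,[e^{-i\vartheta}u_-^\dag u_+]_0^t$. Using Eq.~(\ref{bc}) we find
\begin{align}
&{\rm Im}\left[e^{-i\vartheta}\langle u_-,\phi_+\rangle-e^{i\vartheta}\langle u_+,\phi_-\rangle\right]\notag\\
&\quad=\cos\vartheta\left[|u_+(t)|^2+c^\dag n_S(1-n_S)c\right]\notag\\
&\qquad+\sum_\alpha{\rm Re}\big[e^{i(\lambda_\alpha-\vartheta)}\big]\langle u_-,A^<_\alpha u_-\rangle\notag\\
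&\qquad+\sum_\alpha{\rm Re}\big[e^{-i(\lambda_\alpha-\vartheta)}\big]\langle u_+,A^>_\alpha u_+\rangle .\label{identity}
\end{align}
The first term on the right is nonnegative, and each real part is at least $e^{-Y}\sin(\eta/2)$. Therefore
\begin{equation}
\mathcal E(u)\le\frac{e^Y\|u\|\|\phi\|}{\sin(\eta/2)} .
\end{equation}
Combining this with Eqs.~(\ref{norm0}) and (\ref{CS}), we have
\begin{align}
\|u\|&\le3\tau_d\|\phi\|+3\tau_d\left[\frac{8e^{3Y}\Omega\|u\|\|\phi\|}{\sin(\eta/2)}\right]^{1/2}\notag\\
&\le3\tau_d\|\phi\|+\frac{\|u\|}2+\frac{36e^{3Y}\Omega\tau_d^2}{\sin(\eta/2)}\|\phi\| .
\end{align}
For $\phi=0$ this forces $u=0$. The operator $G\Delta\Sigma$ is trace class, being a product of two Hilbert-Schmidt operators, so $1-G\Delta\Sigma$ is invertible and $Z_0\ne0$. For one counting field this recovers the location of the zeros found in Ref.~\onlinecite{AI}.

For general $\phi$, using $\Omega\tau_d\ge1$, we obtain the bounds that we need:
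\begin{equation}\label{norms}
\|\widetilde\Sigma\|\le1/\ell,\qquad\|\widetilde G\|\le a\ell ,
\end{equation}
where
\begin{equation}\label{la}
\ell=\frac1{7e^Y\Omega},\qquad a=\frac{546\,e^{4Y}(\Omega\tau_d)^2}{\sin(\eta/2)} .
\end{equation}
The same argument at a fixed frequency, where there are no boundary terms, shows that Eq.~(\ref{norms}) also holds for the stationary function
\begin{equation}\label{Gst}
\widetilde G_{\rm st}(\omega)=\big[\sigma_z(\omega-h)-\widetilde\Sigma(\omega)\big]^{-1}.
\end{equation}

\subsection*{c. Division of the contour into blocks}

In this subsection and the next we use only Eq.~(\ref{norms}) and the equations of motion. For $t\ge\ell$ we divide $[0,t]$ into intervals $I_1,\dots,I_M$ of lengths $\ell\le\ell_b\le2\ell$. Block $b$ consists of all points $x$, on both branches, whose time lies in $I_b$.

We remove the equal-time jump of $\widetilde G$ with a kernel $g_0$ that vanishes between different blocks. Within a block we set
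\begin{equation}
ig_0(x,y)=\theta_{\mathcal C}(\tau,\tau')\big[e^{-ih(\tau-\tau')}\big]_{mn},
\end{equation}
where $\theta_{\mathcal C}$ is one if $\tau$ is strictly later on the contour than $\tau'$ and zero otherwise. This is the propagator of an empty isolated dot. Within a block, $\det[ig_0(x_i,y_j)]$ is the vacuum expectation value of an ordered product of operators $d$ and $d^\dag$ of norm one. Hence
\begin{equation}\label{minor}
\big|\det[ig_0(x_i,y_j)]\big|\le1 .
\end{equation}
Up to unitary factors, each block of $g_0$ is the integration operator on a contour of length at most $4\ell$. This gives $\|g_0\|\le4\ell/\sqrt2<3\ell$.

Let $S=\widetilde G-g_0$ and write $S\overleftarrow X=-i\partial_{\tau'}S-Sh$. The left and right equations of motion are $\sigma_zX\widetilde G=1+\widetilde\Sigma\widetilde G$ and $\widetilde G\overleftarrow X\sigma_z=1+\widetilde G\widetilde\Sigma$. Inside each rectangle $I_b\times I_{b'}$ the delta functions are canceled by those from $g_0$, so that
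\begin{equation}\label{derivs}
\begin{gathered}
\sigma_zXS=\widetilde\Sigma\widetilde G,\qquad S\overleftarrow X\sigma_z=\widetilde G\widetilde\Sigma,\\
\sigma_zXS\overleftarrow X\sigma_z=\widetilde\Sigma+\widetilde\Sigma\widetilde G\widetilde\Sigma .
\end{gathered}
\end{equation}
These kernels are square integrable, so $S$ is continuous in each rectangle.

For a function on $I_b=[s_b,s_b+\ell_b]$, integration by parts gives
\begin{equation}\label{point}
u(\tau)=\int_{I_b}ds\,e^{-ih(\tau-s)}\Big[\frac{u(s)}{\ell_b}-iw_\tau(s)Xu(s)\Big],
\end{equation}
with $w_\tau(s)=(s-s_b)/\ell_b-\theta(s-\tau)$ and $\int w_\tau^2\,ds\le\ell_b/3$. Let $\mathcal H_b$ be the Hilbert space of pairs of square-integrable functions on block $b$. By Eq.~(\ref{point}), $u(x)$ is the scalar product of the pair $(u,\ell\sigma_zXu)$ with a vector in $\mathcal H_b$. The squared norm of this vector is at most
\begin{equation}
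\frac1{\ell_b}+\frac{\ell_b}{3\ell^2}\le\frac4{3\ell}.
\end{equation}
We write the vector as $\sqrt{4/(3\ell)}\,\varphi_x$, so that $\|\varphi_x\|\le1$.

Applying Eq.~(\ref{point}) to both arguments of $S$ and using Eq.~(\ref{derivs}), we obtain
\begin{equation}\label{split}
i\widetilde G(x,y)=ig_0(x,y)+\langle\varphi_x,K\varphi_y\rangle .
\end{equation}
The operator $K$ acts on $\bigoplus_b\mathcal H_b$ and is given by
\begin{equation}\label{K}
K=\frac{4i}{3\ell}\left[\begin{pmatrix}1\\ \ell\widetilde\Sigma\end{pmatrix}\widetilde G\begin{pmatrix}1&\ell\widetilde\Sigma\end{pmatrix}
+\begin{pmatrix}-g_0&0\\0&\ell^2\widetilde\Sigma\end{pmatrix}\right].
\end{equation}
From Eq.~(\ref{norms}),
\begin{equation}\label{kappa}
\|K\|\le\tfrac43(2a+3)\le\frac\kappa2,\qquad\kappa\equiv6a+8 .
\end{equation}

\subsection*{d. Convergence of the expansion}

The exponential in Eq.~(\ref{Wick}) is a product $\Phi_1\cdots\Phi_M$, where $\Phi_b$ contains the vertices in block $b$. We measure $\Phi_b-1$ by a number $\varepsilon_b$, defined as the integrated absolute value of its coefficients, with weight $r^k$ for a monomial with $k$ pairs $\psi\bar\psi$. Here
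\begin{equation}
r=(1+\sqrt\kappa)^2\le2\kappa .
\end{equation}
In Appendix A we prove the following statement. If Eqs.~(\ref{minor}) and (\ref{split}) hold with $\|K\|\le\kappa$, and all $\varepsilon_b<1$, then the averages $Q_b=\langle\Phi_1\cdots\Phi_b\rangle$, with $Q_0=1$, are nonzero and
\begin{equation}\label{ratio}
\left|Q_b/Q_{b-1}-1\right|\le\varepsilon_b .
\end{equation}
No decay of $K$ between distant blocks is required.

Expanding the exponential and using the normalization of $V$ gives $\varepsilon_b\le e^{\beta_b}-1$, with $\beta_b=2\ell_b|U|r^2$. Suppose that
\begin{equation}\label{Ugen}
|U|\le\frac1{40\kappa^2\ell}.
\end{equation}
Then $\beta_b\le\ell_b/(5\ell)\le2/5$, so $\varepsilon_b<1/2$ and
\begin{equation}
|\ln(Q_b/Q_{b-1})|\le-\ln(2-e^{\beta_b})\le2\beta_b .
\end{equation}
Summing over the blocks, we find that $Z\neq0$ and
\begin{equation}\label{gen}
|\ln(Z/Z_0)|\le\frac{2t}{5\ell}.
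\end{equation}

If $t<\ell$, we prolong the contour to $\ell$ with $H_T$ and $V$ switched off, which leaves $Z$ unchanged. The four branch components of $G(\tau,\tau')$ have matrix norm at most one, so $\|G\|\le2\ell\le3\tau_d$. The argument above then applies with a single block and $\beta_1=2t|U|r^2$.

Inserting Eq.~(\ref{la}), we arrive at our first main result.

\medskip
\noindent{\bf Result I.} {\it Assume (A1), and let
\begin{equation}\label{U0}
U_0=10^{-8}\,e^{-7Y}\sin^2(\eta/2)\,\frac{\Omega}{(\Omega\tau_d)^4}.
\end{equation}
For all $t>0$, all $\lambda\in D(\eta,Y)$, all complex $|U|\le U_0$, and all $n_S$ and $f_\alpha$, the GF does not vanish and}
\begin{equation}\label{R1}
\big|\ln Z(\lambda,t)-\ln Z_0(\lambda,t)\big|\le3e^Y\Omega t .
\end{equation}

By Cauchy's inequality,
\begin{equation}\label{series}
\ln Z=\ln Z_0+\sum_{k\ge1}c_k(\lambda,t)U^k,\quad|c_k|\le\frac{3e^Y\Omega t}{U_0^k},
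\end{equation}
where $c_k$ is the sum of the connected vacuum diagrams with $k$ vertices and lines $\widetilde G$. Truncation at order $k$ leaves an error of at most $3e^Y\Omega t\,q^{k+1}/(1-q)$, with $q=|U|/U_0<1$. The order needed for a given accuracy in $t^{-1}\ln Z$ therefore does not grow with $t$ or with $1/T_\alpha$. The numerical factor in Eq.~(\ref{U0}) comes from crude inequalities and should not be read as an estimate of the true radius of convergence.

\subsection*{e. Long-time limit}

We now assume (A2) as well and write $L_t=\ln(2+\Omega t)$. The letter $C$ denotes constants that may depend on $\eta$, $Y$, $h$ and the $\Gamma_\alpha$. They do not depend on any time, on $n_S$ or $f_\alpha$, or on $\lambda$ and $U$ within their allowed ranges.

The idea is to cut the time axis and show that the CGF is almost additive. Two estimates are needed. First, Appendix A shows that $W(K)=\ln Q_M$ satisfies
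\begin{equation}\label{Lip}
|W(K)-W(K')|\le\frac2\kappa\|K-K'\|_1
\end{equation}
whenever $\|K\|,\|K'\|\le\kappa/2$. Second, Appendix B shows that the part of $\widetilde\Sigma$ that connects $[0,t]$ with the rest of the time axis has trace norm at most $CL_t$. The same holds for $\partial_\lambda\widetilde\Sigma$.

Let $I$ be a finite interval contained in an interval $J$, and let $P$ denote restriction to $I$. Let $\widetilde G_I$ and $\widetilde G_J$ belong to the problems started at the left ends of $I$ and $J$. Their initial dot occupations may be different. If $J$ is the whole axis we take $\widetilde G_J=\widetilde G_{\rm st}$. On $I$, Eq.~(\ref{EOM}) reads
\begin{equation}
(\sigma_zX-\widetilde\Sigma_I)P\widetilde G_J=P+P\widetilde\Sigma_J(1-P)\widetilde G_J .
\end{equation}
Consequently
\begin{equation}\label{cut}
P\widetilde G_J-\widetilde G_IP=\widetilde G_IP\widetilde\Sigma_J(1-P)\widetilde G_J+R ,
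\end{equation}
where every function $u$ in the range of $R$ solves the homogeneous equation on $I$.

For such a function, $(1-g\widetilde\Sigma_I)u$ is annihilated by $X$ and so lies in a space of dimension $2N$. The operator $1-g\widetilde\Sigma_I$ is injective, because $1+\widetilde G_I\widetilde\Sigma_I$ is its left inverse. Thus $R$ has rank at most $2N$. The other terms of Eq.~(\ref{cut}) have norms at most $C$, and hence $\|R\|_1\le C$.

Take $t,t'\ge1/\Omega$ and $J=[-t',t]$, and apply Eq.~(\ref{cut}) to both $I=[0,t]$ and $I'=[-t',0]$. This gives
\begin{equation}\label{Gcut}
\|\widetilde G_J-\widetilde G_{I'}\oplus\widetilde G_I\|_1\le CL_t ,
\end{equation}
uniformly in $t'$. We choose the blocks so that $0$ is a dividing point. Equation (\ref{K}) then gives $\|K_J-K_{I'}\oplus K_I\|_1\le CL_t$. The average factorizes for a direct sum, so Eq.~(\ref{Lip}) shows that $\ln(Z/Z_0)$ is additive up to $CL_t$.

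For $Z_0$ we use
\begin{equation}\label{dZ0}
\ln Z_0(\lambda)=-\int_0^1ds\,{\rm Tr}\big[\widetilde G(s\lambda)\,\partial_s\widetilde\Sigma(s\lambda)\big].
\end{equation}
By Eq.~(\ref{Gcut}) this is also additive up to $CL_t$. Altogether,
\begin{equation}\label{add}
|\ln Z(t'+t)-\ln Z(t')-\ln Z(t)|\le CL_t .
\end{equation}

Fix $t$ and remove intervals of length $t$ from a long time $t''$, one after another, until the remainder lies in $[1/\Omega,1/\Omega+t)$. Equation (\ref{add}) yields
\begin{equation}
\limsup_{t''\to\infty}\left|\frac{\ln Z(t'')}{t''}-\frac{\ln Z(t)}t\right|\le\frac{CL_t}t .
\end{equation}
The right side tends to zero as $t\to\infty$. Hence $t^{-1}\ln Z$ has a limit $F$ and differs from it by at most $CL_t/t$. The convergence is uniform in $\lambda$ and $U$.

To identify $F$, we apply Eq.~(\ref{cut}) with $J$ the whole axis and obtain $\|P\widetilde G_{\rm st}-\widetilde G_IP\|_1\le CL_t$. Up to $CL_t$, the trace in Eq.~(\ref{dZ0}) is then $t\int\frac{d\omega}{2\pi}{\rm tr}[\widetilde G_{\rm st}\partial_s\widetilde\Sigma]$. This gives the Levitov-Lesovik term
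\begin{equation}\label{F0}
F_0(\lambda)=\int\frac{d\omega}{2\pi}\ln\det\left[1-G(\omega)\Delta\Sigma(\omega)\right].
\end{equation}
The restriction of $\widetilde G_{\rm st}$ to $I$ also has the form (\ref{split}). Its operator $K$ is obtained by forming the products in Eq.~(\ref{K}) on the whole axis and then restricting them to $I$. This operator obeys Eq.~(\ref{kappa}) and differs from $K_I$ by at most $CL_t$ in trace norm. By Eq.~(\ref{Lip}), replacing $\widetilde G$ by $\widetilde G_{\rm st}$ in Eq.~(\ref{average}) does not change the limit. Nor, by Cauchy's formula, does it change the limit of any Taylor coefficient. We have reached the second main result.

\medskip
\noindent{\bf Result II.} {\it Assume (A1) and (A2). For $\lambda\in D(\eta,Y)$, $|U|\le U_0$ and $t\ge1/\Omega$,
\begin{equation}\label{R2}
\big|\ln Z(\lambda,t)-tF(\lambda,U)\big|\le C\ln(2+\Omega t).
\end{equation}
The function $F$ is analytic in the interior of this region and independent of $n_S$. For $|U|<U_0$,
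\begin{equation}\label{Fseries}
F=F_0(\lambda)+\sum_{k\ge1}F_k(\lambda)U^k,\quad|F_k|\le\frac{3e^Y\Omega}{U_0^k},
\end{equation}
where $F_k$ is the sum, per unit time, of the connected vacuum diagrams of order $k$ with lines $\widetilde G_{\rm st}$.}
\medskip

For the Anderson interaction, for example,
\begin{equation}
\begin{gathered}
F_1=-i\left(\det\varrho^+-\det\varrho^-\right),\\
\varrho^\pm=-i\int\frac{d\omega}{2\pi}e^{\pm i\omega0^+}\widetilde G^{\pm\pm}_{\rm st}(\omega),
\end{gathered}
\end{equation}
with determinants in spin space. Stationary expansions of this kind have been used at low orders.\cite{GK} Result II shows that the full series converges and that its sum is the long-time limit of the measured statistics.

\section{Generalization to Magnetic Tunnel Junction}

Consider the magnetic tunnel junction of Ref.~\onlinecite{TW}, now with an interacting dot. The left lead is magnetized along $z$, the right lead along a tilted axis $z'$, and the tunneling amplitudes do not depend on spin. There are four channels, one for each lead and each spin direction along the magnetization of that lead. The tilt enters only through the matrices $\Gamma_{R\uparrow}$ and $\Gamma_{R\downarrow}$, so the junction is a case of the model of Sec.~III.

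\bigskip
\noindent{\bf FCS of transferred charge and spin}
\bigskip

For the left lead, the spin-up charge, the total charge and the spin are counted by
\begin{equation}
(\lambda_{L\uparrow},\lambda_{L\downarrow})=(\lambda,0),\quad(\lambda,\lambda),\quad(\lambda/2,-\lambda/2),
\end{equation}
respectively, and similarly for the right lead. Each choice satisfies Eq.~(\ref{domain}) when $|{\rm Re}\,\lambda|\le\pi-\eta$ and $|{\rm Im}\,\lambda|\le Y$. Results I and II apply without change.

\bigskip
\noindent{\bf FCS of spin-transfer torque}
\bigskip

The torque GF of Ref.~\onlinecite{TW} is obtained by rotating the spin in the right tunneling term about an axis $x'$ perpendicular to $z'$. On branches $\nu$ and $\nu'$ this amounts to
\begin{equation}\label{torque}
\widetilde\Sigma_R^{\nu\nu'}=e^{-i\gamma_\nu s_{x'}}\,\Sigma_R^{\nu\nu'}\,e^{i\gamma_{\nu'}s_{x'}},\qquad\gamma_\pm=\mp\lambda/2,
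\end{equation}
where $s_{x'}$ is the spin matrix on the dot. The transverse spin is not conserved in a ferromagnetic lead. We therefore regard this GF as generating the contour-ordered moments of the time-integrated torque, and do not assume that it defines a probability distribution.

Identity (\ref{identity}) does not apply to Eq.~(\ref{torque}), but near $\lambda=0$ it is not needed. Equations (\ref{norm0}) and (\ref{torque}) imply
\begin{equation}\label{small}
\begin{gathered}
\|G\|\le6\Omega\tau_d^2,\qquad\|\Sigma\|\le3\Omega,\\
\|\Delta\Sigma\|\le3\Omega\,(e^{|\lambda|}-1).
\end{gathered}
\end{equation}
The first bound has been weakened so that it can be reused in Sec.~V. Define
\begin{equation}\label{disc}
\lambda_1=\frac1{40(\Omega\tau_d)^2},\qquad U_1=10^{-6}\frac\Omega{(\Omega\tau_d)^4}.
\end{equation}
For $|\lambda|\le\lambda_1$ we have $\|G\Delta\Sigma\|\le1/2$. A geometric series gives Eq.~(\ref{norms}) with $\ell=1/(4\Omega)$ and $a=48(\Omega\tau_d)^2$, and Eq.~(\ref{Ugen}) holds for $|U|\le U_1$. The constant matrices in Eq.~(\ref{torque}) do not affect the estimate of Appendix B.

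Hence Eqs.~(\ref{gen}) and (\ref{R2}) hold for the torque when $|\lambda|\le\lambda_1$ and $|U|\le U_1$. The corresponding series in $U$ converge for $|U|<U_1$. Since Eq.~(\ref{small}) also holds for the self-energy (\ref{Sigma}), the same range is available for charge and spin.

\section{Measurement Regime}

Suppose now that the dot is connected at time $-t_0$, with $t_0\ge1/\Omega$, and that the two measurements are made at $0$ and $t$. The first measurement then disturbs the state, as stressed in Ref.~\onlinecite{TW}. We can bound its effect on the statistics in the presence of interaction.

The GF $Z_{\rm m}(\lambda,t)$ is the average of a function $Z(\lambda,\xi,t)$ over real phases $\xi$ that represent the first projection.\cite{TW} This function is given by Eq.~(\ref{Zdef}) on the interval $[-t_0,t]$, with
\begin{equation}
\gamma_\pm(\tau)=(\mp\lambda/2-\xi)\,\theta(\tau).
\end{equation}

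At $\lambda=0$ the evolution is unitary, and each $\Sigma_\alpha$ is only conjugated by a time-dependent phase. With respect to the division at $\tau=0$, the operator $G^r$ is block triangular. Its diagonal blocks do not depend on $\xi$. Its off-diagonal block is the product of the two diagonal blocks with a block of $\Sigma^r$ between them. Thus $\|G^r\|\le\tau_d+\Omega\tau_d^2\le2\Omega\tau_d^2$, and Eq.~(\ref{small}) holds uniformly in $\xi$ and $t_0$.

We now cut at $\tau=0$, as in the derivation of Eq.~(\ref{add}). The parts of the self-energy that cross the cut are changed only by bounded constant factors. The problem on $[-t_0,0]$ has no counting field, so its GF is one. In the problem on $[0,t]$ the phases $\xi$ cancel, and it reduces to the transient problem. Therefore, for $|\lambda|\le\lambda_1$, $|U|\le U_1$ and $t\ge1/\Omega$,
\begin{equation}\label{xi}
Z(\lambda,\xi,t)=e^{tF(\lambda,U)+B(\lambda,\xi,t)},\qquad|B|\le CL_t .
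\end{equation}

It remains to average over $\xi$. For real $U$ and imaginary $\lambda$ the two evolution operators in Eq.~(\ref{Zdef}) are adjoints of each other. Then $Z(\lambda,\xi,t)>0$, $B$ is real, and
\begin{equation}\label{meas1}
|\ln Z_{\rm m}(\lambda,t)-tF(\lambda,U)|\le CL_t .
\end{equation}
For complex $\lambda$, note that $B$ vanishes at $\lambda=0$. The Schwarz lemma gives $|B|\le CL_t|\lambda|/\lambda_1$. We may assume $C\ge1$. On the disc $|\lambda|\le\lambda_1/(4CL_t)$ the average of $e^B$ differs from one by less than $1/2$, so its logarithm is analytic and bounded by one. For a single counted quantity $\Delta n$, Cauchy's inequality gives
\begin{equation}\label{meas2}
\big|\langle\langle(\Delta n)^j\rangle\rangle_{\rm m}-tF^{(j)}\big|\le j!\,(4CL_t/\lambda_1)^j ,
\end{equation}
where $F^{(j)}=\partial^jF/\partial(i\lambda)^j$ at $\lambda=0$.

These bounds do not depend on $t_0$, so they hold for every limit point as $t_0\to\infty$. The measurement regime and the transient regime thus have the same cumulant rates, and their $j$th cumulants differ by at most $O(\ln^jt)$.

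\section{Cumulants, Large Deviations and Zeros}

We now return to the transient regime, take $U$ real, and count the charge $\Delta n$ in one lead.

For $|U|\le U_1$, Eq.~(\ref{R2}) on the disc $|\lambda|\le\lambda_1$ gives
\begin{equation}\label{cumulants}
\big|\langle\langle(\Delta n)^j\rangle\rangle-tF^{(j)}\big|\le j!\,\lambda_1^{-j}\,CL_t
\end{equation}
for every order $j$. The logarithm cannot be removed from Eq.~(\ref{R2}) or (\ref{cumulants}). For free electrons at zero temperature and zero bias, $F$ vanishes while the variance grows as $\ln t$.\cite{LLL,KL}

Suppose that the noise $F^{(2)}$ is positive, and let $\mu_t$ and $s_t^2$ be the mean and variance of $\Delta n$. Since $|\ln Z|\le Ct$ on the disc,
\begin{equation}
|\ln Z-i\lambda\mu_t+\lambda^2s_t^2/2|\le Ct|\lambda|^3
\end{equation}
for $|\lambda|\le\lambda_1/2$. Let $Z_G$ be the GF of the Gaussian with the same mean and variance. For large $t$, and real $|\lambda|\le\Lambda$ with a small fixed $\Lambda$, it follows that $|Z-Z_G|\le Ct|\lambda|^3e^{-\lambda^2s_t^2/4}$. Esseen's inequality\cite{Feller} bounds the largest difference between the two cumulative distributions by
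\begin{equation}
\frac1\pi\int_{-\Lambda}^\Lambda\frac{|Z-Z_G|}{|\lambda|}\,d\lambda+\frac{24}{\pi\sqrt{2\pi}\,s_t\Lambda}=O(t^{-1/2}).
\end{equation}
This is a central limit theorem, with a rate, for the measured charge.

Rare events are described by $\mathcal F(y)=F(-iy,U)$. For $|U|\le U_0$ with $\eta<\pi$, this function is analytic and convex on $|y|<Y$. It is strictly convex if $F^{(2)}>0$. In that case, for $0<y<Y$ and the current $\mathcal I=\mathcal F'(y)$,
\begin{equation}\label{LD}
\lim_{t\to\infty}\frac1t\ln{\rm Prob}(\Delta n\ge\mathcal It)=\mathcal F(y)-y\mathcal I .
\end{equation}
This follows by the G\"artner-Ellis argument.\cite{DZ} The upper bound is Markov's inequality for $e^{y\Delta n}$. For the lower bound, reweight $P$ by $e^{y'\Delta n}$ with $y<y'<Y$. By Eq.~(\ref{R2}) and Cauchy's inequality, the reweighted $\Delta n/t$ has a mean tending to $\mathcal F'(y')>\mathcal I$ and a variance $O(1/t)$. Chebyshev's inequality gives the lower bound $\mathcal F(y')-y'\mathcal F'(y')$, and we let $y'\to y$. The lower tail is treated in the same way.

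Next we turn to the zeros. Result I, with $\eta=\pi-|\arg z|$, shows that at any time every zero with $|\ln|z||\le Y$ satisfies
\begin{equation}\label{zeros}
\cos^2\frac{\arg z}2\le10^8e^{7Y}(\Omega\tau_d)^4\,\frac{|U|}\Omega .
\end{equation}
Its angular distance from the negative axis is therefore $O(\sqrt{|U|})$, however large $|U|t$ becomes.

The square root is optimal, as the following example shows. Take an initially empty Anderson level $\epsilon\neq0$ coupled to one completely filled Lorentzian lead, with $A^<(\tau)=v^2e^{-W|\tau|}$ for each spin. The whole system contains two holes, so $Z=P_0+P_1z+P_2z^2$ exactly. At $U=0$ the two spins are independent and equivalent, and the discriminant $\mathcal D=P_1^2-4P_0P_2$ vanishes.

At fixed $t$ the coefficients of the expansion in $v$ are continuous in $W$. At $W=0$ the lead acts as a single level at zero energy, and to order $v^4$
\begin{align}
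P_2&=4v^4\left|\int_0^td\tau_2\int_0^{\tau_2}d\tau_1\,e^{i(\epsilon+U)\tau_2+i\epsilon\tau_1}\right|^2\notag\\
&=v^4t^4\Big[1-\frac{t^2}{18}(3\epsilon^2+3\epsilon U+U^2)+O(t^4)\Big].
\end{align}
The probabilities $P_0=1-O(v^2)$ and $P_1=O(v^2)$ depend on $U$ only from order $v^4$ on. Hence
\begin{equation}
\partial_U\mathcal D\big|_{U=0}=\tfrac23v^4\epsilon t^6\left[1+O(t^2)\right]+O(v^6).
\end{equation}
We can therefore fix small positive $t$, $W$ and $v$ for which this derivative is nonzero and has the sign of $\epsilon$. This model satisfies (A1) and (A2). For small $U$ with $\epsilon U<0$ we have $\mathcal D<0$. The two zeros stay in a fixed annulus and leave the negative axis by the angle $\arctan(\sqrt{|\mathcal D|}/P_1)$, which is of order $\sqrt{|U|}$.

\section{Conclusion}

We have extended the NEGF formula for transient FCS to interacting quantum dots. The correction to the logarithm of the noninteracting determinant is a diagrammatic series that converges uniformly in the counting time and the temperature. Its long-time limit exists, generalizes the Levitov-Lesovik formula, and is approached with an error $O(\ln t)$ in the CGF. The results cover charge, spin and spin-transfer torque. They also bound the effect of the first measurement and the displacement of the zeros of the GF.

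The proof requires a weak interaction and the absence of bound states, and our explicit value of $U_0$ is very small. It does not reach the Coulomb blockade or Kondo regimes. Better constants and superconducting leads are natural next problems. The bound of Appendix A makes no reference to the Keldysh contour and may be useful for other fermionic problems with slowly decaying propagators.

\section*{APPENDIX A: ZERO-FREE FERMIONIC AVERAGES}

Here we prove Eqs.~(\ref{ratio}) and (\ref{Lip}). The covariance is given by Eq.~(\ref{split}). The kernel $g_0$ is block diagonal and satisfies Eq.~(\ref{minor}). For $x$ in block $b$, $\varphi_x\in\mathcal H_b$ has norm at most one, and $\|K\|\le\kappa$. The block factors have the form
\begin{equation}
\Phi_b=1+\sum_{k\ge1}\int d\mu_{b,k}\prod_{i=1}^k\psi(x_i)\bar\psi(y_i),\tag{A.1}
\end{equation}
with all points in block $b$. We assume $\varepsilon_b=\sum_k|\mu_{b,k}|r^k<1$, where $|\mu|$ is the total variation of the complex measure $\mu$.

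A sum of covariances corresponds to a sum of independent fields. We write $\psi(x)=\psi_0(x)+\chi(\varphi_x)$, and likewise for $\bar\psi$. The field $\psi_0$ has covariance $ig_0$, and $\langle\chi(\varphi)\bar\chi(\varphi')\rangle=\langle\varphi,K\varphi'\rangle$. A monomial with $k$ pairs splits into $\binom kj^2$ contributing terms with $j$ pairs $\chi\bar\chi$, for $0\le j\le k$, and
\begin{equation}\label{A2}
\sum_j\binom kj^2\kappa^j\le(1+\sqrt\kappa)^{2k}=r^k .\tag{A.2}
\end{equation}
Together with Gram's inequality, this bounds the average of any monomial by $r^k$. All series below therefore converge absolutely, uniformly in $K$.

By a probe in block $b$ we mean a finite product, possibly empty,
\begin{equation}\label{A3}
\Pi_b=\prod_i\left[1+z_i\,\chi(e_i)\bar\chi(e_i')\right],\qquad|z_i|<1/\kappa,\tag{A.3}
\end{equation}
where $\{e_i\}$ and $\{e'_i\}$ are two orthonormal families in $\mathcal H_b$. We show by induction on $b$ that, for all choices of probes,
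\begin{equation}\label{A4}
\langle\Phi_1\cdots\Phi_b\,\Pi_{b+1}\cdots\Pi_M\rangle\neq0 .\tag{A.4}
\end{equation}

For $b=0$ the average equals $\det(1+\hat z\hat K)$, where $\hat z={\rm diag}(z_i)$ and $\hat K_{ij}=\langle e_i,Ke'_j\rangle$, with indices running over the factors of all probes. The spaces $\mathcal H_b$ are mutually orthogonal, so the two combined families are orthonormal. Thus $\|\hat K\|\le\kappa$ and $\|\hat z\hat K\|<1$, and the determinant is nonzero.

Assume Eq.~(\ref{A4}) for $b-1$. Fix $\Pi_{b+1},\dots,\Pi_M$ and define, for expressions $O$ in the fields of block $b$,
\begin{equation}
\mathcal L(O)=\langle\Phi_1\cdots\Phi_{b-1}\,O\,\Pi_{b+1}\cdots\Pi_M\rangle .\tag{A.5}
\end{equation}
By the hypothesis, $\mathcal L$ is nonzero on every probe. In particular $\mathcal L(1)\ne0$.

Take a probe with $j$ factors and all $z_i=z$. Then $\mathcal L(\Pi_b)$ is a polynomial in $z$ of degree at most $j$ with no root in $|z|<1/\kappa$. Writing it as $\mathcal L(1)\prod(1-z/z_{\rm root})$ and reading off the coefficient of $z^j$, we get
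\begin{equation}\label{A6}
\Big|\mathcal L\Big(\prod_{i=1}^j\chi(e_i)\bar\chi(e'_i)\Big)\Big|\le\kappa^j\,|\mathcal L(1)| .\tag{A.6}
\end{equation}
This remains true for arbitrary vectors in $\mathcal H_b$ of norm at most one. Indeed, the expression is antisymmetric in each of the two families of vectors, and linear or antilinear in each vector. It vanishes if a family is linearly dependent. Otherwise Gram-Schmidt orthogonalization reduces it to the orthonormal case, times two factors of modulus at most one.

Now let $O$ be a monomial of $\Phi_b$ with $k$ pairs, and split each field as above. The fields $\psi_0$ and $\bar\psi_0$ of block $b$ are independent of everything else in $\mathcal L$. Their average factors out and has modulus at most one by Eq.~(\ref{minor}). Equations (\ref{A6}) and (\ref{A2}) give $|\mathcal L(O)|\le r^k|\mathcal L(1)|$. Summing over the monomials,
\begin{equation}\label{A7}
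|\mathcal L(\Phi_b)-\mathcal L(1)|\le\varepsilon_b|\mathcal L(1)| .\tag{A.7}
\end{equation}
Since $\varepsilon_b<1$, we have $\mathcal L(\Phi_b)\ne0$, which completes the induction. With all probes empty, Eq.~(\ref{A7}) is Eq.~(\ref{ratio}). The radius $1/\kappa$ of the probes does not shrink from one step to the next, which is why the bound is independent of $M$.

To prove Eq.~(\ref{Lip}), define $W(K)=\sum_b\ln(Q_b/Q_{b-1})$ with principal logarithms. By Eq.~(\ref{ratio}) this function is analytic on $\|K\|<\kappa$. Let $\|K\|\le\kappa/2$, and let $E$ have rank one and norm one. A determinant is an affine function of a rank-one perturbation, so $Q_M(K+zE)$ is affine in $z$. It has no zero for $|z|\le\kappa/2$. Hence
\begin{equation}
\big|\partial_zW(K+zE)\big|_{z=0}\le2/\kappa .\tag{A.8}
\end{equation}
The derivative is linear and continuous in $E$. By the singular value decomposition, it is bounded by $2\|E\|_1/\kappa$ for any trace-class $E$. Integration along the segment from $K$ to $K'$ gives Eq.~(\ref{Lip}).

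\section*{APPENDIX B: SELF-ENERGY ACROSS A CUT}

When its two times lie on opposite sides of a cut, each branch component of $\Sigma_\alpha$ equals $\Sigma_\alpha^<$ or $\Sigma_\alpha^>$ up to a sign. The two ends of $[0,t]$ are treated alike. It therefore suffices to consider one matrix element $p(\omega)$ of $\Gamma_\alpha f_\alpha$ or $\Gamma_\alpha(1-f_\alpha)$, and to bound the trace norm of the operator $H[p]$ with kernel
\begin{equation}
\int\frac{d\omega}{2\pi}\,p(\omega)e^{\mp i\omega(x+y)},\quad0\le x\le t,\quad y\ge0 .\tag{B.1}
\end{equation}
The two signs are equivalent, and restricting the range of $y$ cannot increase the trace norm.

We begin with a general kernel $k(x+y)$, with $x$ restricted to $[x_0,x_0+d]$. Write
\begin{equation}
k(x+y)=k(x_0+y)+\int_{x_0}^xk'(x'+y)\,dx' .\tag{B.2}
\end{equation}
The first term has rank one, and the second is a product of two Hilbert-Schmidt operators. The trace norm is thus at most
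\begin{equation}\label{B3}
\Big(d\int_{x_0}^\infty|k|^2\Big)^{1/2}+\Big(\frac{d^3}2\int_{x_0}^\infty|k'|^2\Big)^{1/2}.\tag{B.3}
\end{equation}

Next let $p$ be the indicator function of the interval between $0$ and $\omega'$. After rescaling, the kernel is $k(s)=(1-e^{-is})/(2\pi is)$ or its complex conjugate, and $0\le x\le|\omega'|t$. For $x\in[0,1]$ the bound (\ref{B3}) is finite, since $k$ and $k'$ are square integrable. For $x\in[2^j,2^{j+1}]$ we treat the two terms of $k$ separately. Each equals $1/[2\pi(x+y)]$ up to phase factors that depend on $x$ or $y$ alone, and Eq.~(\ref{B3}) gives a bound independent of $j$. Summing over these intervals, we find a trace norm of at most $C\ln(2+|\omega'|t)$.

A function of bounded variation that vanishes at infinity is a superposition of such indicator functions, with weight $-{\rm sgn}(\omega')\,dp(\omega')$. Hence
\begin{align}
\|H[p]\|_1&\le C\int\ln(2+|\omega'|t)\,|dp(\omega')|\notag\\
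&\le C\int\left[L_t+\ln(2+|\omega'|/\Omega)\right]|dp(\omega')| .\tag{B.4}
\end{align}
Finally, $|dp|\le|d\Gamma|+|\Gamma|\,|df_\alpha|$, where $\Gamma$ is the matrix element in question. The total variation of $f_\alpha$ is at most one. Assumption (A2) bounds $\ln(2+|\omega|/\Omega)|\Gamma(\omega)|$, because $|\Gamma(\omega)|\le\int_{|\omega'|\ge|\omega|}|d\Gamma|$. It follows that $\|H[p]\|_1\le CL_t$ for all temperatures and chemical potentials.

\end{document}
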